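\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Holomorphic vector fields and the gradient length]
{Complete holomorphic vector fields via K\"ahler-Einstein potentials of arbitrary gradient length}
\author{Claude}
\date{Autonomous unpublished manuscript}

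\begin{document}

\begin{abstract}
Choi and Lee constructed a complete holomorphic vector field on a negatively curved complete K\"ahler-Einstein manifold $X^n$ with a divergent automorphism orbit and a potential whose gradient length tends to $n+1$ at infinity. We allow an arbitrary limit $C$. We show that $C^2=(n+1)(n+1+k)$ for an integer $0\le k\le n-1$, and that for $n\le3$ their conclusion holds except when $(n,k)=(3,2)$. For $k=n-1$ it holds in every dimension if $X$ is simply connected, and for each $n\ge3$ it fails without this assumption. For $C=n+1$ we replace the Einstein condition by a lower bound on the Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

A noncompact automorphism group often forces a complex manifold to have continuous symmetries. By Wong~\cite{Wong} and Rosay~\cite{Rosay}, \textit{an automorphism orbit of a bounded domain can accumulate at a strongly pseudoconvex boundary point only if the domain is biholomorphic to the ball}. Frankel~\cite{Frankel} proved the symmetry of bounded convex domains with a compact quotient by first producing a $1$-parameter group of automorphisms. K.-H.~Lee~\cite{Lee} found an intrinsic way to produce such groups, namely to rescale a potential of the K\"ahler-Einstein metric by automorphisms.

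\medskip

Let $X^n$ be a complex manifold, always assumed connected, with a complete K\"ahler metric $\omega$ and a function $\varphi:X\to\RR$ such that
\begin{equation}\label{eqn:setting}
\Ric_\omega=-(n+1)\omega\;,\qquad i\partial\bar\partial\varphi=(n+1)\omega\;.
\end{equation}
Every $f\in\Aut(X)$ is an isometry of $\omega$ by Yau's Schwarz lemma \cite{Yau}. We write $p\to\infty$ when $p$ leaves every compact subset of $X$. Choi and Lee \cite[Theorem~1.1]{CL} proved the following: \textit{if $\norm{\partial\varphi}_\omega(p)\to n+1$ as $p\to\infty$, and some automorphism orbit diverges, then $X$ has a nowhere vanishing complete holomorphic vector field.} Choi, Lee and Seo~\cite{CLS1} used this field to characterize the ball among universal coverings of compact manifolds.

The number $n+1$ is the smallest possible value of a constant gradient length, and the construction in \cite{CL} is the equality case of this bound. Larger values also occur. Every bounded homogeneous domain has a potential of constant gradient length (Kai-Ohsawa~\cite{KO}). On bounded symmetric domains the value was computed in \cite{CLS2}, and the potentials were classified by Lee and Seo \cite{LS1,LS2}. In these works the domain is homogeneous from the start. Our main result concerns a general manifold and an arbitrary value.

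\begin{theorem}\label{thm:main}
Let $X^n$ be a noncompact complex manifold with a complete K\"ahler metric $\omega$ and a function $\varphi$ satisfying \eqref{eqn:setting}. Suppose that
\begin{enumerate}
\item $\norm{\partial\varphi}_\omega(p)\to C$ as $p\to\infty$, for some real number $C$;
\item $f_j(p_0)\to\infty$ for some $f_j\in\Aut(X)$ and $p_0\in X$.
\end{enumerate}
Then
\begin{equation}\label{eqn:values}
C^2=(n+1)(n+1+k)
\end{equation}
for an integer $0\le k\le n-1$. Moreover $X$ admits a nowhere vanishing complete holomorphic vector field in each of the following cases:
\begin{enumerate}
\item[(a)] $k=0$;
\item[(b)] $k=1$ and $n\le 3$;
\item[(c)] $k=n-1$ and $X$ is simply connected.
\end{enumerate}
\end{theorem}

Case (a) is the theorem of Choi and Lee. By (b) and (c), their assumption on the value of the limit is unnecessary for all surfaces and for all simply connected threefolds. We assume neither a compact quotient nor a bound on the curvature tensor. Every value in \eqref{eqn:values} is attained on a product of $k+1$ balls.

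The topological assumption in (c) cannot be omitted.

\begin{theorem}\label{thm:example}
For each $n\ge3$ there is a manifold satisfying the hypotheses of Theorem~\ref{thm:main} with $k=n-1$ on which every complete holomorphic vector field is zero.
\end{theorem}

These two theorems determine, for $n\le3$, exactly which constants may replace $n+1$ in the theorem of Choi and Lee. We do not settle the existence of a vector field when $n\ge4$ and $1\le k\le n-2$.

At the smallest value, both the Einstein condition and the existence of a limit can be relaxed.

\begin{theorem}\label{thm:Ricci}
Let $(X^n,\omega)$ be a complete K\"ahler manifold with $\Ric_\omega\ge-(n+1)\omega$ and $i\partial\bar\partial\varphi=(n+1)\omega$. Suppose that there are holomorphic isometries $f_j$ and a point $p_0$ with $f_j(p_0)\to\infty$ and
\begin{equation*}
\limsup_{p\to\infty}\norm{\partial\varphi}_\omega(p)
=\lim_{j\to\infty}\norm{\partial\varphi}_\omega(f_j(p_0))=n+1\;.
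\end{equation*}
Then $X$ admits a nowhere vanishing complete holomorphic vector field.
\end{theorem}

We identify a holomorphic vector field with its real part, a real field whose local flow preserves the complex structure $J$. It is complete if this flow exists for all time. Killing fields of complete metrics are complete.

\medskip

Section~\ref{sec:scaling} recalls the potential scaling and proves Theorem~\ref{thm:Ricci}. In Section~\ref{sec:values} we transport a holomorphic volume form along the leaves of a Monge-Amp\`ere foliation and obtain \eqref{eqn:values}. When $k>0$ the field used in \cite{CL} is not holomorphic, and we construct other fields from the transported form. This is done for $k=n-1$ in Section~\ref{sec:maximal} and for $(n,k)=(3,1)$ in Section~\ref{sec:three}. The last section contains the examples.


\section{Potentials of constant gradient length}\label{sec:scaling}

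In this section, we will reduce Theorem~\ref{thm:main} to the case of a constant gradient length. The following lemma is the potential scaling of \cite{Lee,CL}.

\begin{lemma}\label{lem:scaling}
Let $(X,\omega)$ be a complete K\"ahler manifold with $i\partial\bar\partial\varphi=(n+1)\omega$ and $\norm{\partial\varphi}_\omega$ bounded. Let $f_j$ be holomorphic isometries with $f_j(p_0)\to\infty$. Then $f_j(p)\to\infty$ for every $p$. After passing to a subsequence, there is $\tilde\varphi:X\to\RR$ with
\begin{equation*}
i\partial\bar\partial\tilde\varphi=(n+1)\omega\;,\qquad
\norm{\partial\tilde\varphi}_\omega(p)=\lim_{j\to\infty}\norm{\partial\varphi}_\omega(f_j(p))\;.
\end{equation*}
\end{lemma}

\begin{proof}
The distance from $f_j(p)$ to $f_j(p_0)$ is independent of $j$, which gives the first assertion. The functions $\varphi\circ f_j-\varphi(f_j(p_0))-\varphi$ are pluriharmonic and uniformly Lipschitz, and they take the same value at $p_0$. So a subsequence converges locally with all derivatives. We add $\varphi$ to the limit.
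\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ricci}]
Put $\psi=\tilde\varphi/(n+1)$ and $u=\norm{\partial\psi}_\omega^2$. Then $\omega=i\partial\bar\partial\psi$, $u\le1$ and $u(p_0)=1$. Let $W=\psi^\alpha\,\partial/\partial z^\alpha$ be the $(1,0)$-gradient of $\psi$. The Bochner formula, as in \cite[Proposition~3.1]{CL}, reads
\begin{equation*}
\Delta u=\norm{\psi_{\alpha;\beta}}^2+n+\Ric(W,\overline W)\;,
\end{equation*}
where $\Delta=g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$. We also have $Wu=\psi_{\alpha;\beta}\psi^\alpha\psi^\beta+u$ and $\Delta e^\psi=(n+u)e^\psi$. Therefore
\begin{equation*}
\Delta\big(e^\psi(u-1)\big)
=e^\psi\Big(\norm{\psi_{\alpha;\beta}+\psi_\alpha\psi_\beta}^2+\Ric(W,\overline W)+(n+1)u\Big)\ge0\;.
\end{equation*}
(For a related use of the maximum principle on strongly pseudoconvex domains, see \cite{Li}.) The function $e^\psi(u-1)$ attains its maximum $0$ at $p_0$. Hence $u\equiv1$ and $\psi_{\alpha;\beta}+\psi_\alpha\psi_\beta=0$. The last equation says that $ie^\psi W$ is holomorphic. As in \cite{CL}, its real part is tangent to the level sets of $\psi$ and has constant nonzero length on each of them, so it is complete.
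\end{proof}

Now assume the hypotheses of Theorem~\ref{thm:main}. Lemma~\ref{lem:scaling} gives a potential with $\norm{\partial\tilde\varphi}_\omega\equiv C$, so $C>0$. Define a real number $k$ by \eqref{eqn:values}. We rename $(n+1)\tilde\varphi/C^2$ as $\varphi$ and $(n+1)^2\omega/C^2$ as $\omega$. Then
\begin{equation}\label{eqn:normalized}
\omega=i\partial\bar\partial\varphi\;,\qquad
\norm{\partial\varphi}_\omega\equiv1\;,\qquad
\Ric_\omega=-(n+1+k)\omega\;.
\end{equation}
In Sections~\ref{sec:values}--\ref{sec:three}, $(X,\omega)$ is a complete K\"ahler manifold satisfying \eqref{eqn:normalized}. We work on the universal covering $\widetilde X$ and denote the deck group by $\Gamma$.


\section{Possible values of the gradient length}\label{sec:values}

In this section, we will show that $k$ is an integer between $0$ and $m=n-1$. The function $-e^{-\varphi}$ solves the homogeneous Monge-Amp\`ere equation, so it defines a foliation by complex curves \cite{BK}. In the present setting this foliation appears in \cite{CLS2}. The idea of reading the transverse complex structure along a leaf as a curve in the Siegel upper half space comes from the theory of Monge-Amp\`ere foliations and Grauert tubes; see \cite{Burns,LSz}.

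\medskip

Put $y=e^{-\varphi}$, define a real $1$-form $\theta$ by $\theta+i\,dy=2i\,\partial y$, and let
\begin{equation*}
\sigma=d\theta=2y\,(\omega-i\partial\varphi\wedge\bar\partial\varphi)\;.
\end{equation*}
By \eqref{eqn:normalized}, $\sigma$ is a semipositive $(1,1)$-form whose kernel is a complex line, and
\begin{equation}\label{eqn:omega}
2\omega=\frac{\theta\wedge dy}{y^2}+\frac{\sigma}{y}\;.
\end{equation}
Let $T,JT$ be the frame of $\ker\sigma$ dual to $\theta,dy$. Both fields preserve $\theta$ and $dy$ by Cartan's formula, and hence they commute. Their length is a constant multiple of $1/y$. Since $\omega$ is complete, $T$ is complete, and the flow of $JT$ exists as long as $y$ stays in $(0,\infty)$. This flow identifies
\begin{equation*}
\widetilde X=M\times(0,\infty)\;,\qquad M=\{y=1\}\;.
\end{equation*}
The manifold $M$ is simply connected and complete in the induced metric. The form $\theta$ is the pull-back of a contact form on $M$ with Reeb field $T$. For $m\ge1$, a function on $M$ whose differential is a multiple of $\theta$ is locally constant, since $d(c\theta)=0$ forces $c\,\sigma|_{\ker\theta}=0$.

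A form on $M$ is \emph{horizontal} if its contraction with $T$ vanishes. On horizontal $m$-forms we define a pointwise Hermitian form by
\begin{equation*}
i^{m^2}\Psi_1\wedge\overline{\Psi_2}=2^m\ip{\Psi_1,\Psi_2}\,\frac{\sigma^m}{m!}\;.
\end{equation*}

The volume form $y^{n+1+k}\omega^n$ has zero Ricci form. So there is a holomorphic $n$-form $\Omega$ on $\widetilde X$ such that $\Omega\wedge\overline\Omega$ is a nonzero constant multiple of it. Each element of $\Gamma$ preserves $y$ and $\theta$, and multiplies $\Omega$ by a constant of modulus one. For $w=t+iy$ in the upper half plane $\HH$, put
\begin{equation*}
j_w:M\to\widetilde X\;,\quad j_w(p)=(\exp(tT)p,\,y)\;,\qquad
\Theta_w=j_w^*(\iota_T\Omega)\;.
\end{equation*}
Primes on $\Theta_w$ denote derivatives in $w$.

\begin{lemma}\label{lem:Theta}
The horizontal form $\Theta_w$ is holomorphic in $w$, and
\begin{equation}\label{eqn:closed}
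d(\theta\wedge\Theta_w)=0\;,\qquad \Lie_T\Theta_w=\Theta'_w\;.
\end{equation}
If $\sigma=\sum e^j\wedge f^j$ at a point of $M$, with $e^j,f^j$ real and horizontal, then at this point
\begin{equation}\label{eqn:period}
\Theta_w=h(w)\bigwedge_{j=1}^m\Big(f^j-\sum_l Z_{jl}(w)e^l\Big)\;,
\end{equation}
where $h\ne0$ and $Z$ are holomorphic, $Z$ is symmetric and $\IM Z>0$. After multiplying $\Omega$ by a constant, we have $\abs{h(w)}^2\det\IM Z(w)=(\IM w)^k$ and
\begin{equation}\label{eqn:kernel}
\ip{\Theta_w,\Theta_v}=\Big(\frac{w-\bar v}{2i}\Big)^k\quad\text{for $w,v\in\HH$.}
\end{equation}
\end{lemma}

\begin{proof}
Contracting $(\theta+i\,dy)\wedge\Omega=0$ with $T$ gives $\Omega=(\theta+i\,dy)\wedge\iota_T\Omega$. Hence $\theta\wedge\Theta_w=j_w^*\Omega$ is closed. The field $T+iJT$ has type $(0,1)$, so $\Lie_{T+iJT}\Omega=0$. Thus $j_w^*\Omega$ is holomorphic in $w$, and its derivative is $\partial_t(j_w^*\Omega)=\Lie_T(j_w^*\Omega)$.

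The form $\Theta_w$ is a nonzero $(m,0)$-form for the complex structure $j_w^*J$ on $\ker\theta$, and $\sigma$ is a positive $(1,1)$-form for this structure. The usual description of such structures by the Siegel upper half space gives \eqref{eqn:period}, and then $\ip{\Theta_w,\Theta_w}=\abs{h}^2\det\IM Z$.

By \eqref{eqn:omega}, $\Omega\wedge\overline\Omega$ is a constant multiple of $y^k\theta\wedge dy\wedge\sigma^m$. This gives \eqref{eqn:kernel} for $v=w$. The general case follows because both sides are holomorphic in $(w,\bar v)$.
\end{proof}

Note that the $(1,0)$-forms of $\widetilde X$ at $(p,y)$ are spanned by $\theta+i\,dy$ and the factors of $\Theta_{iy}$ at $p$.

\begin{proposition}\label{prop:values}
The number $k$ is an integer with $0\le k\le m$. If $k=m\ge1$, then locally on $M$ there are real horizontal $1$-forms $e^j,f^j$ and a constant $h$ with
\begin{equation}\label{eqn:linear}
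\sigma=\sum_j e^j\wedge f^j\;,\qquad \Theta_w=h\bigwedge_{j=1}^m(f^j-we^j)\;.
\end{equation}
In this case $E=e^1\wedge\dots\wedge e^m$ and $\theta\wedge F$ are closed, where $F=f^1\wedge\dots\wedge f^m$.
\end{proposition}

\begin{proof}
Fix a point of $M$. Differentiating \eqref{eqn:kernel} in $\bar v$ at $v=i$, we see that all the functions
\begin{equation*}
k(k-1)\cdots(k-l+1)\,(w+i)^{k-l}\;,\qquad l=1,2,\ldots
\end{equation*}
lie in the finite dimensional space spanned by the components of $\Theta_w$. Hence $k$ is a nonnegative integer.

Choose the basis in \eqref{eqn:period} so that $Z(i)=iI$. Regard $S=(Z-iI)(Z+iI)^{-1}$ as a function of $\zeta=(w-i)/(w+i)$. It is a holomorphic family of symmetric contractions on the unit disc with $S(0)=0$. By Lemma~\ref{lem:Theta}, the function
\begin{equation*}
\log\det(I-S^*S)-k\log(1-\abs{\zeta}^2)
\end{equation*}
is harmonic. Its Laplacian at $0$ gives $k=\tr S'(0)^*S'(0)$. The Schwarz lemma bounds the operator norm of $S'(0)$ by $1$, so $k\le m$.

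If $k=m$, then $S'(0)$ is unitary and $S(\zeta)=\zeta S'(0)$. The map $A\mapsto AA^t$ is a submersion from $U(m)$ onto the symmetric unitary matrices. So a unitary change of basis, locally smooth on $M$, gives $S(\zeta)=\zeta I$, that is, $Z=wI$. Then $\abs{h}=1$, and $h$ is independent of $w$.

By \eqref{eqn:closed}, $h\,\theta\wedge E$ and $h\,\theta\wedge F$ are closed. Since $dh/h$ is purely imaginary, $\theta\wedge E$ and $\theta\wedge F$ are closed and $dh\wedge\theta\wedge E=dh\wedge\theta\wedge F=0$. Thus $dh$ is a multiple of $\theta$, and $h$ is constant. The coefficient of $w^m$ in \eqref{eqn:closed} now gives $\Lie_TE=0$, and also $\theta\wedge dE=0$ because $\sigma\wedge E=0$. Contracting with $T$, we get $dE=\theta\wedge\Lie_TE=0$.
\end{proof}


\section{Existence of vector fields for the largest value}\label{sec:maximal}

In this section, we will treat the case $k=n-1\ge1$. The vector fields will be the parallel sections of a flat connection on a Lagrangian subbundle. For a cubic form $Q$ on a space with inner product $g$, define $Q_U$ by $g(Q_UV,W)=Q(U,V,W)$. We use Calabi's theorem on complete improper affine spheres in the following intrinsic form.

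\begin{theorem}[Calabi \cite{Calabi}; see also \cite{JL}]\label{thm:Calabi}
Let $\nabla$ be the Levi-Civita connection of a complete Riemannian manifold. If $Q$ is a symmetric trace-free cubic form and the connection $\nabla_UV+Q_UV$ is flat, then $Q=0$.
\end{theorem}

The hypothesis says that, in local affine coordinates of the flat connection, the metric is a Hessian with constant determinant.

\begin{theorem}\label{thm:maximal}
If $k=n-1\ge1$, then $\widetilde X$ has $n$ complete holomorphic vector fields which are linearly independent at every point.
\end{theorem}

\begin{proof}
Let $g$ be the Riemannian metric of $2\omega$, with Levi-Civita connection $\nabla$ and curvature $R$. By \eqref{eqn:omega} and \eqref{eqn:linear}, the forms $\theta/y$, $dy/y$, $e^j$, $f^j/y$ are an orthonormal coframe. The subbundles
\begin{equation*}
N=\ker(dy,e^1,\ldots,e^m)\;,\qquad JN=\ker(\theta,f^1,\ldots,f^m)
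\end{equation*}
are orthogonal. They are globally defined because $\Theta_w$ determines them. They are integrable because $dy\wedge E$ and $\theta\wedge F$ are closed.

The letters $U,V,W$ denote sections of $N$. Let $\nabla^0$ be the connection induced on $N$ by orthogonal projection, extended to $JN$ by $J$. Then
\begin{equation}\label{eqn:Gauss}
\nabla_UV=\nabla^0_UV+JP_UV\;,\qquad
\nabla_{JU}V=\nabla^0_{JU}V-JQ_UV\;,
\end{equation}
where $P$ and $Q$ are the second fundamental forms of the leaves of $N$ and $JN$. They are symmetric cubic forms, since the leaves are Lagrangian.

If $\nu$ is the product of an orthonormal coframe of a foliation, with dual frame $U_i$, and $Y$ is normal to the leaves, then $d\nu(Y,U_1,\ldots,U_n)=-\sum g(\nabla_{U_i}U_i,Y)$. We apply this to $d\log y\wedge E$ and to $y^{-n}\theta\wedge F$, and obtain
\begin{equation}\label{eqn:traces}
\tr Q=0\;,\qquad(\tr P)(W)=n\,(d\log y)(JW)\;.
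\end{equation}
Define a connection $D$ on $N$ by
\begin{align*}
D_UV&=-J[U,JV]^{JN}=\nabla^0_UV+Q_UV\;,\\
D_{JU}V&=[JU,V]^{N}=\nabla^0_{JU}V+P_UV\;,
\end{align*}
where the superscripts denote projections. Along the leaves of either foliation, $D$ is the Bott connection of that foliation, so it is flat there. We will show that it is flat on $\widetilde X$.

\medskip

The leaves of $N$ are complete, so Theorem~\ref{thm:Calabi} gives $Q=0$. Thus the leaves of $N$ are flat and the leaves of $JN$ are totally geodesic. The Bott connection of $N$ is now metric, so $g|_{JN}$ descends to the local leaf spaces of $N$. The leaves of $JN$ are locally isometric to these spaces, and $\nabla^0$ on $JN$ is the pull-back of their Levi-Civita connection. A tensor on $JN$ descends exactly when it is $\nabla^0$-parallel along $N$. In particular, $\tr P$ is parallel along $N$ by \eqref{eqn:traces}.

The skew-symmetric part of the equation expressing the flatness of $D$ along $JN$ says that the leaves of $JN$ have curvature $-[P_U,P_V]$. Their scalar curvature is therefore $\norm{P}^2-\norm{\tr P}^2$. This function descends, so $\norm{P}^2$ is constant on each leaf of $N$.

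The operator $R(U,V)=R(JU,JV)$ preserves $N$, because $\nabla=\nabla^0$ along the leaves of $JN$. By the Codazzi equation, $\nabla^0P$ is then totally symmetric on each leaf of $N$. Such a leaf is flat, so on it
\begin{equation*}
\Delta P=\nabla^0\nabla^0\tr P=0\;,\qquad
\norm{\nabla^0P}^2=\tfrac12\Delta\norm{P}^2=0\;,
\end{equation*}
where $\Delta$ is the Riemannian Laplacian of the leaf and all derivatives are taken along the leaf. Hence $P$ is parallel along $N$.

Now let $V,W$ be local sections which are parallel along $N$. Then $[U,JV]$ lies in $N$, and $D_{JV}W=\nabla^0_{JV}W+P_VW$ is again parallel along $N$. So each term of
\begin{equation*}
D_UD_{JV}W-D_{JV}D_UW-D_{[U,JV]}W
\end{equation*}
vanishes. This proves that $D$ is flat.

\medskip

Since $\widetilde X$ is simply connected, $N$ has a global $D$-parallel frame. For a member $K$ of this frame, \eqref{eqn:Gauss} gives
\begin{equation*}
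\nabla_UK=JP_KU\;,\qquad\nabla_{JU}K=-P_KU\;.
\end{equation*}
Thus $\nabla K$ is skew-symmetric and commutes with $J$. So $K$ is a holomorphic Killing field, and it is complete.
\end{proof}

For surfaces, a divergent orbit can replace simple connectivity.

\begin{proposition}\label{prop:surface}
Let $(n,k)=(2,1)$, and suppose that $f_j(p_0)\to\infty$ for some $f_j\in\Aut(X)$. Then $X$ has a nowhere vanishing complete holomorphic vector field.
\end{proposition}

\begin{proof}
We may assume that $\Theta_w=f-we$ on all of $M$. Then $d\theta=e\wedge f$ and $de=0$, and \eqref{eqn:closed} gives $df=-\theta\wedge e$. Hence $e=ds$ and $\theta\pm f=\exp(\pm s)\,dx_\pm$ for functions $s,x_\pm$ on $M$. The functions $z_\pm=x_\pm+i\exp(\mp s)y$ satisfy
\begin{equation*}
\exp(\pm s)\,dz_\pm=(\theta+i\,dy)\pm(f-iye)\;.
\end{equation*}
So they are holomorphic, and $g=\frac12\sum\abs{dz_\pm}^2/(\IM z_\pm)^2$. By completeness they identify $\widetilde X$ with $\HH^2$, and $y^2=\IM z_+\IM z_-$.

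Since $\Gamma$ preserves $y$, it consists of maps
\begin{equation*}
(z_+,z_-)\mapsto(az_++b_+,\,a^{-1}z_-+b_-)\;,\qquad a>0\;,\quad b_\pm\in\RR\;,
\end{equation*}
possibly composed with the exchange of the factors. Let $\Gamma_0$ be the subgroup without exchange, and let $\Lambda\subset\RR^2$ be the kernel of the character $a$ on $\Gamma_0$.

If $a\equiv1$, the linear parts of $\Gamma$ form a group of order at most two which fixes a nonzero real vector. The translation in this direction descends to $X$.

If $a\not\equiv1$ and $\Lambda=0$, then $\Gamma_0$ is abelian and has a unique fixed point in $\RR^2$. This point is fixed by $\Gamma$. The dilations centered there commute with $\Gamma$ and give the required field.

Finally, suppose that $a\not\equiv1$ and $\Lambda\neq0$. The discrete group $\Lambda$ is invariant under $\operatorname{diag}(a,a^{-1})$ for some $a\ne1$. So it meets the coordinate axes only in $0$, and it is a lattice. Hence the level sets of $y$ in $X$ are compact. A lift of an automorphism of $X$ normalizes $\Gamma$. It also normalizes $\Lambda$, whose nontrivial elements are exactly the elements of $\Gamma_0$ that are parabolic on both factors. So the lift is affine, and its linear part has determinant $\pm1$. It therefore preserves $y$. This contradicts $f_j(p_0)\to\infty$.
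\end{proof}


\section{Existence of vector fields on threefolds}\label{sec:three}

In this section, we will prove the remaining case of Theorem~\ref{thm:main}. No automorphisms are needed once the gradient length is constant.

\begin{theorem}\label{thm:three}
If $(n,k)=(3,1)$, then $X$ has a nowhere vanishing complete holomorphic vector field.
\end{theorem}

Here the Schwarz lemma no longer determines $Z$. For example, the square root map $Z=\operatorname{diag}(\sqrt w,i\sqrt w)$ of Mok~\cite{Mok} satisfies $\det\IM Z=\frac12\IM w$. We exclude such curves by using \eqref{eqn:closed}.

\begin{lemma}\label{lem:affine}
If $(n,k)=(3,1)$, then $\Theta''_w\equiv0$.
\end{lemma}

\begin{proof}
At each point, $\Theta_w$ lies in the $5$-dimensional space of complex horizontal $2$-forms $\Psi$ with $\sigma\wedge\Psi=0$. Define a nondegenerate symmetric bilinear form on this space by $\Psi_1\wedge\Psi_2=2(\Psi_1\cdot\Psi_2)\sigma^2$. Then $\ip{\Psi_1,\Psi_2}=\Psi_1\cdot\overline{\Psi_2}$, and this Hermitian form has signature $(2,3)$.

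\medskip
\noindent\emph{Step 1: if $\Theta''_w\not\equiv0$, then $\Theta_w$ is rational with one finite pole.}
By \eqref{eqn:kernel}, the forms $\Theta''_w$ are Hermitian-orthogonal to all $\Theta_v$, and hence to each other. The plane spanned by $\Theta_i,\Theta'_i$ has signature $(1,1)$, so its orthogonal complement has signature $(1,2)$. Thus the $\Theta''_w$ span at most a line.

Suppose that $\Upsilon=\Theta''_{w_1}\ne0$ on an open subset of $M$ for some $w_1$. We work on this set. Put $A_1=\Theta'_{w_1}$ and $A_0=\Theta_{w_1}-w_1A_1$. Then
\begin{equation*}
\Theta_w=A_0+wA_1+G(w)\Upsilon\;,\qquad G''(w_1)=1\;,
\end{equation*}
where $G$ also depends smoothly on the point. The forms $A_0,A_1,\Upsilon$ are linearly independent, and their products with $\theta$ are closed. Hence $dG(w)\wedge\theta\wedge\Upsilon=0$. Since $\Theta_w$ is decomposable,
\begin{equation}\label{eqn:quadric}
G^2\,\Upsilon\cdot\Upsilon+2G\,\Upsilon\cdot(A_0+wA_1)+(A_0+wA_1)\cdot(A_0+wA_1)=0\;.
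\end{equation}

Suppose that $\Upsilon\cdot\Upsilon\ne0$ near some point. Then $\Upsilon$ is nondegenerate on $\ker\theta$. So $dG(w)$ is a multiple of $\theta$, and $G$ depends only on $w$. Now $\Lie_T\Theta''_w=\Theta'''_w$ gives $G'''=cG''$ for a constant $c$, so $G$ is entire. By \eqref{eqn:quadric} it has at most linear growth, which contradicts $G''(w_1)=1$. Therefore $\Upsilon\cdot\Upsilon=0$.

The numbers $\Upsilon\cdot A_0$ and $\Upsilon\cdot A_1$ do not both vanish. Otherwise, by \eqref{eqn:quadric}, $A_0,A_1,\Upsilon$ would span a $3$-dimensional isotropic subspace for the bilinear form. On the other hand, $\overline\Upsilon\cdot A_0=\overline\Upsilon\cdot A_1=0$. So $\Upsilon,\overline\Upsilon$ span an isotropic plane $I$. The quotient $I^\perp/I$ is a complex line with a real structure, whence
\begin{equation}\label{eqn:modulus}
\abs{A\cdot A}=\abs{\ip{A,A}}\quad\text{for $A\in I^\perp$.}
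\end{equation}
If $\Upsilon\cdot A_1=0$, then $A_1\in I^\perp$, and $\ip{A_1,A_1}=0$ gives $A_1\cdot A_1=0$. Then \eqref{eqn:quadric} makes $G$ affine, a contradiction. Thus $\Upsilon\cdot A_1\neq0$. Solving \eqref{eqn:quadric} for $G$, we obtain
\begin{equation}\label{eqn:pole}
\Theta_w=\frac{\Psi}{w-w_0}+\Phi+(w-w_0)\,\Xi\;.
\end{equation}
Here $w_0$ is a smooth function and $\Psi$ is a nonzero multiple of $\Upsilon$. Modulo $\Upsilon$ we have $\Phi\equiv A_0+w_0A_1$ and $\Xi\equiv A_1$, so $\ip{\Phi,\Phi}=\IM w_0$. The equation $\Theta_w\cdot\Theta_w=0$ gives $\Psi\cdot\Phi=0$, so $\Phi\in I^\perp$. Together with \eqref{eqn:modulus}, it also gives
\begin{equation}\label{eqn:Phi}
\Phi\cdot\Phi=-2\Psi\cdot\Xi\ne0\;,\qquad\abs{\Phi\cdot\Phi}=\abs{\IM w_0}\;.
\end{equation}

\medskip
\noindent\emph{Step 2: differential equations for the coefficients.}
We insert \eqref{eqn:pole} in \eqref{eqn:closed} and compare powers of $w-w_0$. The second equation gives $Tw_0=-1$ and $\Lie_T\Psi=\Lie_T\Phi=\Lie_T\Xi=0$. So $\Psi,\Phi,\Xi,\IM w_0$ and $\eta=\theta+dw_0$ descend to the $4$-dimensional local orbit space of $T$, on which we now work. The first equation gives
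\begin{equation}\label{eqn:system}
\eta\wedge\Psi=0\;,\qquad d\Psi=0\;,\qquad d\Phi=\eta\wedge\Xi\;.
\end{equation}
Moreover $d\eta=\sigma$ and $\IM\eta=d\IM w_0$.

The decomposable forms $\Psi,\overline\Psi$ are independent and $\Psi\wedge\overline\Psi=0$. So their kernels meet in a real line field. Being closed, $\Psi$ descends to the $3$-dimensional local quotient by this line field. There we write $\Psi=p\wedge r$, where $p$ is real and $p,r,\bar r$ is a coframe.

Define a real vector field $\xi$ by $\iota_\xi\sigma=-p$. Contracting $\sigma\wedge\Psi=0$ with $\xi$ gives $\iota_\xi\Psi=0$, so $\xi$ spans the line field. We denote $\Lie_\xi$ by a dot. Thus $\dot p=\dot r=0$ and $\dot\sigma=-dp$. By \eqref{eqn:system}, $\eta=xp+zr$ for functions $x,z$. Hence $\eta(\xi)=0$ and $\dot\eta=-p$. It follows that $z$ and $\IM w_0$ are constant along $\xi$.

The forms $p\wedge dp$ and $p\wedge\sigma\ne0$ are multiples of $p\wedge r\wedge\bar r$. So $p\wedge dp=b\,p\wedge\sigma$ for a real function $b$. Differentiating this along $\xi$ gives
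\begin{equation}\label{eqn:b}
\dot b=b^2\;.
\end{equation}

Write $\sigma=p\wedge q+c\,r\wedge\bar r$ with $q(\xi)=1$. The products of $\Phi$ with $\Psi$, $\overline\Psi$ and $\sigma$ vanish, so
\begin{equation*}
\Phi=\gamma\,(p\wedge q-c\,r\wedge\bar r)+p\wedge(c_1r+c_2\bar r)
\end{equation*}
for some functions $\gamma,c_1,c_2$. With \eqref{eqn:Phi} this yields
\begin{equation*}
\iota_\xi\Phi=-\gamma p\;,\quad
p\wedge\Phi=-\gamma\,p\wedge\sigma\;,\quad
\Psi\wedge\Xi=\tfrac12\gamma^2\sigma^2\;,\quad
\abs{\gamma}^2=2\abs{\IM w_0}\neq0\;.
\end{equation*}
We compute $p\wedge\dot\Phi$ in two ways. The second of these identities gives $(-\dot\gamma+b\gamma)\,p\wedge\sigma$. Cartan's formula and \eqref{eqn:system} give
\begin{equation*}
p\wedge d(-\gamma p)-\iota_\xi(p\wedge\eta\wedge\Xi)=(-b\gamma+z\gamma^2)\,p\wedge\sigma\;.
\end{equation*}
Therefore $\dot\gamma=\gamma(2b-z\gamma)$.

\medskip
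\noindent\emph{Step 3: the contradiction.}
Put $\chi=z\gamma$, so that $\dot\chi=\chi(2b-\chi)$. Since $\abs\gamma$ is constant along $\xi$, we have $\RE\chi=2b$. The real part of the equation for $\dot\chi$ and \eqref{eqn:b} then give $(\IM\chi)^2=2b^2$. Hence $\abs\chi^2=6b^2$. But $\abs\chi$ is constant along $\xi$, so $b\dot b=b^3=0$. Thus $b=0$ and $z=0$. Now $\eta=xp$, and
\begin{equation*}
p\wedge\sigma=p\wedge d\eta=x\,p\wedge dp=0\;,
\end{equation*}
which is impossible.
\end{proof}

Next we use completeness to determine the structure of $M$.

\begin{lemma}\label{lem:structure}
If $(n,k)=(3,1)$, there are a complex horizontal $1$-form $u$ and real horizontal $1$-forms $e,f$ on $M$, unique up to a common sign, such that
\begin{equation}\label{eqn:frame}
d\theta=e\wedge f+iu\wedge\bar u\;,\qquad\Theta_w=\sqrt2\,u\wedge(f-we)\;.
\end{equation}
For a real function $a$ they satisfy
\begin{equation}\label{eqn:structure}
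\begin{aligned}
de&=0\;, & df&=-\tfrac a2\,e\wedge f-\theta\wedge e+ia\,u\wedge\bar u\;,\\
du&=\tfrac a2\,e\wedge u\;, & da&=(1-\tfrac32a^2)\,e\;.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:affine}, the $\Theta_w$ form a pencil of decomposable $2$-forms, so they have a common factor $u$. This factor has type $(1,0)$ for $j_w^*J$, so $u,\bar u$ span a symplectic plane. Write $\Theta_w=u\wedge\alpha_w$ with $\alpha_w$ in the complementary symplectic plane. The pointwise argument of Proposition~\ref{prop:values} with $k=m=1$ applies to $\alpha_w$ and gives \eqref{eqn:frame}.

The choice of $(u,e,f)$ is unique up to sign at each point. It can be made globally since $M$ is simply connected. The identity $\exp(tT)^*\Theta_w=\Theta_{w+t}$ and uniqueness give $\Lie_Tu=\Lie_Te=0$ and $\Lie_Tf=-e$.

Subscripts will denote components with respect to the coframe $\theta,e,f,u,\bar u$. A real vector field with constant components has constant length by \eqref{eqn:omega}, so it is complete.

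By \eqref{eqn:closed}, $d(u\wedge e)\equiv d(u\wedge f)\equiv0$ modulo $\theta$. Reducing modulo $u$ as well, we see that $du$ contains neither $\bar u\wedge e$ nor $\bar u\wedge f$. So $du=-\nu\wedge u+\kappa\,e\wedge f$, where the horizontal form $\nu$ is determined modulo $u$. The same two equations now give $de\equiv\nu\wedge e$ and $df\equiv\nu\wedge f$ modulo $\theta,u$. Since $e,f$ are real, $\nu$ can be chosen real, and
\begin{equation*}
de=\nu\wedge e+ib\,u\wedge\bar u\;,\qquad
df=\nu\wedge f-\theta\wedge e+ia\,u\wedge\bar u
\end{equation*}
for real functions $a,b$. The equation $d^2\theta=0$ gives
\begin{equation}\label{eqn:nu}
2\nu=i\bar\kappa\,u-i\kappa\,\bar u-a\,e+b\,f\;.
\end{equation}
The equations $d^2e=d^2f=d^2u=0$ read
\begin{align}
0&=d\nu\wedge e+i(db-3b\nu)\wedge u\wedge\bar u
 +ib(\kappa\bar u-\bar\kappa u)\wedge e\wedge f\;,\label{eqn:dde}\\
0&=d\nu\wedge f+i(da-3a\nu-e+b\theta)\wedge u\wedge\bar u
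 +ia(\kappa\bar u-\bar\kappa u)\wedge e\wedge f\;,\label{eqn:ddf}\\
0&=-d\nu\wedge u+(d\kappa+3\kappa\nu)\wedge e\wedge f
 +i\kappa\,u\wedge\bar u\wedge(bf-ae)\;.\label{eqn:ddu}
\end{align}

The coefficient of $f\wedge u\wedge\bar u$ in \eqref{eqn:dde} gives $b_f=\frac32b^2$. A nonzero solution of this equation blows up in finite time along a complete flow, so $b=0$. Then \eqref{eqn:dde} gives $(d\nu)_{u\bar u}=0$, and \eqref{eqn:ddf} gives
\begin{equation*}
a_f=0\;,\qquad a_e=1-\tfrac32a^2\;.
\end{equation*}
Differentiating \eqref{eqn:nu}, we find $2(d\nu)_{ef}=i\abs\kappa^2-i\abs\kappa^2+a_f=0$.

Let $V$ be a real field with constant components and $\theta(V)=e(V)=f(V)=0$. The coefficients of $u\wedge e\wedge f$ and $\bar u\wedge e\wedge f$ in \eqref{eqn:ddu} give $V\kappa=-3\kappa\,\nu(V)$. By \eqref{eqn:nu},
\begin{equation*}
V\big(\nu(V)\big)=-3\,\nu(V)^2\;.
\end{equation*}
Since $V$ is complete, $\nu(V)=0$. Thus $\kappa=0$ and $\nu=-\frac a2e$, so $de=0$. Finally, \eqref{eqn:ddu} gives $d\nu\wedge u=0$. As $d\nu$ is real and $(d\nu)_{u\bar u}=0$, we get $d\nu=0$, that is, $da\wedge e=0$. This proves \eqref{eqn:structure}.
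\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
A vector field on $M$ which preserves $\theta,e,f,u$ is a Killing field, so it is complete. Its extension to $M\times(0,\infty)$ is holomorphic, because it preserves the $(1,0)$-forms $\theta+i\,dy$, $f-iye$ and $u$. It suffices to find such a field which is nowhere zero and $\Gamma$-invariant. By the uniqueness in Lemma~\ref{lem:structure}, an element of $\Gamma$ multiplies $u$ by a constant of modulus one, and multiplies $e,f,a$ by a common sign.

Put $c=\sqrt{2/3}$. The equation $a_e=1-a^2/c^2$ and completeness give $\abs a\le c$. By uniqueness for the equation $da=(1-a^2/c^2)e$ along paths, either $\abs a<c$ everywhere or $a$ is constant and equal to $\pm c$.

\medskip

In the first case, write $a=c\tanh(s/c)$. Then $ds=e$. Let $h(s)$ be the solution of
\begin{equation*}
h''+\tfrac a2h'=h\;,\qquad h(0)=1\;,\quad h'(0)=0\;.
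\end{equation*}
Put $K=hT+h'\partial_f$, where $\partial_f$ is the frame field dual to $f$. By \eqref{eqn:frame} and \eqref{eqn:structure}, $\Lie_K\theta=\Lie_Ke=\Lie_Ku=0$ and $\Lie_Kf=(h''+\frac a2h'-h)e=0$. The field $K$ has no zero, since $h$ and $h'$ have no common zero. It is $\Gamma$-invariant because $h$ is even.

\medskip

In the second case, the forms $\theta_1=\theta+af$ and $\theta_2=\theta-\frac32af$ satisfy
\begin{equation*}
du=\tfrac a2\,e\wedge u\;,\qquad
d\theta_1=a\,e\wedge\theta_1+\tfrac53\,iu\wedge\bar u\;,\qquad
d\theta_2=-\tfrac{3a}2\,e\wedge\theta_2\;.
\end{equation*}
The structure coefficients are constant, the dual fields are complete, and $M$ is simply connected. So $M$ is a Lie group $\mathcal N\rtimes\RR$ with this left invariant coframe, where $\mathcal N$ is the product of the $3$-dimensional Heisenberg group and a line. The left translations and the rotations of $u$ generate a group $\mathcal N\rtimes(\RR\times U(1))$, which contains $\Gamma$ as a discrete subgroup. An element of this group acts on the Lie algebra of $\mathcal N$ with eigenvalues
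\begin{equation*}
\rho\lambda\;,\quad\rho\bar\lambda\;,\quad\rho^2\;,\quad\rho^{-3}\;,
\end{equation*}
where $(\log\rho,\lambda)$ is its image in $\RR\times U(1)$, for a suitable parametrization of $\RR$.

If $\rho=1$ on $\Gamma$, then $\Gamma$ commutes with the left translations by the line factor of $\mathcal N$, and we are done. Otherwise fix $\gamma\in\Gamma$ with $\rho\ne1$. We claim that $\Gamma\cap\mathcal N$ is trivial.

If not, it is a lattice in a nontrivial connected subgroup of $\mathcal N$ normalized by $\gamma$, and $\gamma$ preserves a lattice in the Lie algebra of this subgroup \cite[Chapter~II]{Rag}. So its characteristic polynomial $\Pi$ on that Lie algebra has integer coefficients and constant term $\pm1$. The only nonempty part of the list $1,1,2,-3$ with sum zero is $1,2,-3$. Hence $\Pi$ has the roots $\alpha=\pm\rho$, $\alpha^2$ and $\rho^{-3}$. None of them is $\pm1$, so $\Pi$ is irreducible over $\mathbb Q$. Then $\Pi(t)$ divides $\Pi(t^2)$, so $\alpha^4$ is also a root. This is false, and the claim follows.

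Consequently $\Gamma$ embeds in $\RR\times U(1)$ and is abelian. Since $\gamma$ has no eigenvalue $1$ on the Lie algebra of $\mathcal N$, it is conjugate to an element of $\RR\times U(1)$ whose centralizer is $\RR\times U(1)$. After this conjugation, $\Gamma$ commutes with the left translations by the factor $\RR$. Their generator is the required field.
\end{proof}

Theorem~\ref{thm:main} now follows. Proposition~\ref{prop:values} gives the values of $k$. Case (a) is contained in Theorem~\ref{thm:Ricci}, case (b) in Proposition~\ref{prop:surface} and Theorem~\ref{thm:three}, and case (c) in Theorem~\ref{thm:maximal}.


\section{Manifolds without complete holomorphic vector fields}

In this section, we will prove Theorem~\ref{thm:example}. The examples are infinite coverings of Hilbert modular cusps.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\mathcal O$ be the ring of integers of a totally real number field of degree $n\ge3$. The real embeddings realize $\mathcal O$ as a lattice in $\RR^n$. By Dirichlet's unit theorem there are two multiplicatively independent totally positive units $\varepsilon$ and $\delta$. The maps
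\begin{equation*}
(z_1,\ldots,z_n)\mapsto(\varepsilon_1^lz_1+b_1,\ldots,\varepsilon_n^lz_n+b_n)\;,
\qquad l\in\mathbb Z\;,\quad b\in\mathcal O\;,
\end{equation*}
form a discrete subgroup $\Gamma$ of $\Aut(\HH^n)$. No $\varepsilon_\alpha$ equals $1$, so $\Gamma$ acts freely. Let $X=\HH^n/\Gamma$.

Since $\varepsilon_1\cdots\varepsilon_n=1$, the function $\varphi=-2\sum\log\IM z_\alpha$ descends to $X$. The metric $\omega=i\partial\bar\partial\varphi/(n+1)$ is complete and satisfies \eqref{eqn:setting}, and
\begin{equation*}
\norm{\partial\varphi}_\omega^2\equiv2n(n+1)\;.
\end{equation*}
This is the value \eqref{eqn:values} with $k=n-1$.

Multiplication by $\delta$ normalizes $\Gamma$ and induces $f\in\Aut(X)$. The map $z\mapsto(\log\IM z_\alpha)_\alpha$ descends to a continuous map from $X$ to $\RR^n/\RR\log\varepsilon$. It carries $f$ to the translation by the nonzero class of $\log\delta$. Hence $f^j(p)\to\infty$ for every $p\in X$.

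A complete holomorphic vector field on $X$ lifts to a $\Gamma$-invariant complete field on $\HH^n$. The lift has the form $\sum q_\alpha(z_\alpha)\,\partial/\partial z_\alpha$ with real polynomials $q_\alpha$ of degree at most two. Invariance under the translation by $1\in\mathcal O$ makes each $q_\alpha$ constant. Invariance under $\varepsilon$ then gives $q_\alpha=0$.
\end{proof}

\begin{remark}
In these examples the fields of Theorem~\ref{thm:maximal} exist on the universal covering, and only their monodromy prevents them from descending. We do not know whether every simply connected complete manifold satisfying \eqref{eqn:normalized} has a nonzero complete holomorphic vector field. The cases left open are $n\ge4$, $1\le k\le n-2$. The proof of Lemma~\ref{lem:affine} depends on the signature $(2,3)$ and does not apply to them.
\end{remark}


\begin{thebibliography}{99}

\bibitem{BK} E.~Bedford and M.~Kalka, \emph{Foliations and complex Monge-Amp\`ere equations}, Comm. Pure Appl. Math. \textbf{30} (1977).

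\bibitem{Burns} D.~Burns, \emph{Curvatures of Monge-Amp\`ere foliations and parabolic manifolds}, Ann. of Math. \textbf{115} (1982).

\bibitem{Calabi} E.~Calabi, \emph{Improper affine hyperspheres of convex type and a generalization of a theorem by K.~J\"orgens}, Michigan Math. J. \textbf{5} (1958).

\bibitem{CL} Y.-J.~Choi and K.-H.~Lee, \emph{Existence of a complete holomorphic vector field via the K\"ahler-Einstein metric}, arXiv:2011.13576.

\bibitem{CLS1} Y.-J.~Choi, K.-H.~Lee and A.~Seo, \emph{A characterization of the unit ball by a K\"ahler-Einstein potential}, arXiv:2209.13830.

\bibitem{CLS2} Y.-J.~Choi, K.-H.~Lee and A.~Seo, \emph{On the K\"ahler-hyperbolicity of bounded symmetric domains}, arXiv:2503.15028.

\bibitem{Frankel} S.~Frankel, \emph{Complex geometry of convex domains that cover varieties}, Acta Math. \textbf{163} (1989).

\bibitem{JL} F.~Jia and A.-M.~Li, \emph{Complete affine K\"ahler manifolds}, arXiv:1008.2604.

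\bibitem{KO} C.~Kai and T.~Ohsawa, \emph{A note on the Bergman metric of bounded homogeneous domains}, Nagoya Math. J. \textbf{186} (2007).

\bibitem{Lee} K.-H.~Lee, \emph{A method of potential scaling in the study of pseudoconvex domains with noncompact automorphism group}, arXiv:2011.02660.

\bibitem{LS1} K.-H.~Lee and A.~Seo, \emph{A K\"ahler potential on the unit ball with constant differential norm}, Math. Ann. \textbf{389} (2024).

\bibitem{LS2} K.-H.~Lee and A.~Seo, \emph{K\"ahler potentials with constant gradient norm and affine homogeneous realizations of bounded symmetric domains}, arXiv:2612.40292.

\bibitem{LSz} L.~Lempert and R.~Sz\H{o}ke, \emph{Global solutions of the homogeneous complex Monge-Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. \textbf{290} (1991).

\bibitem{Li} S.-Y.~Li, \emph{Characterization for balls by potential function of K\"ahler-Einstein metrics for domains in $\CC^n$}, Comm. Anal. Geom. \textbf{13} (2005).

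\bibitem{Mok} N.~Mok, \emph{Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric}, J. Eur. Math. Soc. \textbf{14} (2012).

\bibitem{Rag} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Rosay} J.-P.~Rosay, \emph{Sur une caract\'erisation de la boule parmi les domaines de $\CC^n$ par son groupe d'automorphismes}, Ann. Inst. Fourier \textbf{29} (1979).

\bibitem{Wong} B.~Wong, \emph{Characterization of the unit ball in $\CC^n$ by its automorphism group}, Invent. Math. \textbf{41} (1977).

\bibitem{Yau} S.-T.~Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. \textbf{100} (1978).

\end{thebibliography}

\end{document}
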